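\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{{\mathrm{id}}}

\newenvironment{romanenumerate}
 {\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}
 {\end{enumerate}}

\begin{document}

\title[Left unital Kantor triple systems: a short proof]{A short proof of the structure theorem for left unital Kantor triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Elduque, Kamiya and Okubo, a Kantor triple system with a left unit has the form $xyz=V_{x,\sigma(y)}(z)$ for a structurable algebra and an involutive automorphism $\sigma$, and every such pair gives a left unital Kantor triple system. A short and self-contained proof is given, over any field of characteristic not two or three. It rests on two identities that determine the operators $V_{x,y}$ of an arbitrary algebra with involution. Faulkner's theorem on the case $\sigma=\id$, on which the original proof depends, is obtained at the same time.
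\end{abstract}

\maketitle


\section{Introduction}

A \emph{Kantor triple system} \cite{Kantor72} is a vector space $U$ with a trilinear product $xyz$ whose operators $L(x,y)z=xyz$ and $K(x,y)z=xzy-yzx$ obey the identities
\begin{gather}
[L(u,v),L(x,y)]=L(uvx,y)-L(x,vuy),\label{eq:KTS1}\\
K(K(u,v)x,y)=K(u,v)L(x,y)+L(y,x)K(u,v).\label{eq:KTS2}
\end{gather}
It is \emph{left unital} if it has a \emph{left unit}, that is, an element $e$ with $L(e,e)=\id$.

Any unital algebra with involution $(A,\cdot,\bar{\ })$ carries the triple product
\begin{equation}\label{eq:V}
V_{x,y}(z)=(x\cdot\bar y)\cdot z+(z\cdot\bar y)\cdot x-(z\cdot\bar x)\cdot y.
\end{equation}
The algebra is called \emph{structurable} \cite{Allison78,AF93} if this product satisfies \eqref{eq:KTS1} and the associator $(x,y,z)=(x\cdot y)\cdot z-x\cdot(y\cdot z)$ satisfies
\begin{equation}\label{eq:skewalt}
(s,y,z)=-(y,s,z)\qquad\text{whenever $\bar s=-s$.}
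\end{equation}

Faulkner \cite[Lemma 1.7]{Faulkner94} showed that the products \eqref{eq:V} of structurable algebras are exactly the Kantor triple systems having a left unit with $2xee+exe=3x$ for all $x$ (see also \cite[Theorem 5.1]{KO10}). Elduque, Kamiya and Okubo \cite[Theorem 2.9]{EKO} removed this last condition: the left unital Kantor triple systems are those given by $xyz=V_{x,\sigma(y)}(z)$, where $\sigma$ is an involutive automorphism of a structurable algebra. Most of their proof is devoted to showing, by means of an auxiliary binary product, that a certain linear map $\sigma$ is an automorphism of the triple system. They then twist by $\sigma$ and invoke Faulkner's theorem, in both directions.

There is a related criterion for Kantor pairs, obtained through $5$-graded Lie algebras \cite[Corollary 15]{AF99}, \cite{Stavrova}. De Medts and Smet \cite[\S 5]{DMS} point out that its proof does not cover characteristic five, and for that reason they rely on the theorem in \cite{EKO}.

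\smallskip

Here that theorem will be proved directly from the definitions (Theorem \ref{th:main}), and in the opposite order. The product \eqref{eq:V} is determined by its symmetric part in $x,y$ and its skew part in $x,z$, and both parts are left multiplications. Hence, to prove that $x\sigma(y)z=V_{x,y}(z)$, it is enough to compute the operators $L(x,\sigma(x))$ and $K(x,y)\sigma$. This can be done knowing only that $\sigma$ is a linear map, and the same computation shows that the algebra has an involution. That $\sigma$ is an automorphism then follows in a few lines. Thus the auxiliary product, the preliminary proof that $\sigma$ is an automorphism, and the appeal to Faulkner's theorem are all dispensed with.

Several ingredients are known, and are proved again only to keep the paper self-contained. Lemmas \ref{le:twist} and \ref{le:basic}, including the map $\sigma$, come from \cite[\S 2]{EKO}. The multiplication \eqref{eq:product} is Faulkner's, twisted by $\sigma$, and Lemma \ref{le:converse} is in \cite{Faulkner94} (see also \cite{Allison79}). The identities \eqref{eq:two} and \eqref{eq:KK} are standard, and the uniqueness argument in Lemma \ref{le:V} is the classical one for the Levi-Civita connection. The papers \cite{Faulkner94,KO10} are quoted from the account in \cite{EKO}, and no novelty is claimed for the individual steps when $\sigma=\id$.

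All vector spaces are over a field of characteristic not two or three, and may have any dimension. Automorphisms of an algebra with involution are required to commute with the involution, and \emph{involutive} means $\sigma^2=\id$.


\section{The triple product of an algebra with involution}

Given a unital algebra with involution $(A,\cdot,\bar{\ })$, write $\lambda_x$ for the left multiplication by $x$, and put
\[
q(x,y)=V_{x,y}(1)=x\cdot\bar y+\bar y\cdot x-\bar x\cdot y.
\]
The algebra in the first lemma need not be structurable.

\begin{lemma}\label{le:V}
Let $(A,\cdot,\bar{\ })$ be a unital algebra with involution.
\begin{romanenumerate}
\item The product $\{xyz\}=V_{x,y}(z)$ is the only trilinear product on $A$ such that
\begin{equation}\label{eq:two}
\{xxz\}=(x\cdot\bar x)\cdot z,\qquad
\{xyz\}-\{zyx\}=(x\cdot\bar z-z\cdot\bar x)\cdot y.
\end{equation}
\item For any $x,y\in A$ we have $\overline{q(x,y)}=q(y,x)$, and
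\begin{gather}
2\,\bar y\cdot x-\overline{\bar y\cdot x}=q(x,y)-q(y,x)+q(\bar x,\bar y),\label{eq:fromq}\\
x\cdot y=V_{\bar x,1}(y)-V_{\bar x,\bar y}(1)+V_{y,1}(x).\label{eq:fromV}
\end{gather}
\end{romanenumerate}
\end{lemma}
\begin{proof}
All the identities are read off from \eqref{eq:V}. As for uniqueness, the difference $d$ of two solutions of \eqref{eq:two} is alternating in its first two arguments and symmetric in the outer ones. Hence $d(x,y,z)=-d(y,x,z)=-d(z,x,y)$. Three cyclic shifts give $d=-d$, so $d=0$.
\end{proof}

\begin{lemma}\label{le:converse}
The product $xyz=V_{x,y}(z)$ of a structurable algebra makes it a Kantor triple system.
\end{lemma}
\begin{proof}
Only \eqref{eq:KTS2} is in question. By \eqref{eq:two}, $K(u,v)=\lambda_s$ for the skew element $s=u\cdot\bar v-v\cdot\bar u$. Antisymmetrizing in $u,v$ the form $yx(uzv)=(yxu)zv-u(xyz)v+uz(yxv)$ of \eqref{eq:KTS1}, we get
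\[
K(u,v)L(x,y)+L(y,x)K(u,v)=K(yxu,v)+K(u,yxv).
\]
So both sides of \eqref{eq:KTS2} are left multiplications, and it suffices to compare them at $1$. The right side minus the left side takes there the value
\begin{multline*}
s\cdot q(x,y)+V_{y,x}(s)-(s\cdot x)\cdot\bar y-y\cdot(\bar x\cdot s)\\
=(s,\bar x,y)+(y,\bar x,s)-(s,x,\bar y)-(s,\bar y,x).
\end{multline*}
Equation \eqref{eq:skewalt} and its image under the involution give $(t,a,b)=-(a,t,b)=(a,b,t)$ for any skew $t$. Hence this value is $f(\bar x,y)-f(x,\bar y)$, where $f(a,b)=(s,a,b)+(s,b,a)$, and $f$ vanishes if either argument is skew. Therefore $f(\bar x,y)=f(x,y)=f(x,\bar y)$.
\end{proof}

\begin{lemma}\label{le:twist}
If $\sigma$ is an involutive automorphism of a Kantor triple system, then $x\sigma(y)z$ is again a Kantor triple product.
\end{lemma}
\begin{proof}
The new operators are $L(x,\sigma(y))$ and $K(x,y)\sigma$. To get \eqref{eq:KTS1} for them, replace $v,y$ by $\sigma(v),\sigma(y)$ in \eqref{eq:KTS1}. To get \eqref{eq:KTS2}, replace $x$ by $\sigma(x)$ in \eqref{eq:KTS2}, multiply on the right by $\sigma$, and use $L(\sigma(x),y)\sigma=\sigma L(x,\sigma(y))$.
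\end{proof}


\section{The structurable algebra of a left unital Kantor triple system}

Let $(U,xyz)$ be a Kantor triple system with a left unit $e$. Put
\[
T_x=L(x,e),\qquad \rho(x)=xee,\qquad \mu(x)=exe,\qquad \bar x=2x-\rho(x),
\]
and let $H=\{x\in U:\bar x=x\}$ and $S=\{x\in U:\bar x=-x\}$, so that $\rho$ acts as $1$ on $H$ and as $3$ on $S$. The letters $h,h'$ will always denote elements of $H$, and $s,t$ elements of $S$.

\begin{lemma}\label{le:basic}
The following hold for any $x,y\in U$:
\begin{romanenumerate}
\item $L(xye,e)=L(e,yxe)$.
\item $K(x,y)=\frac12K(K(x,y)e,e)$ and $K(x,y)e\in S$. Moreover, $U=H\oplus S$.
\item The maps $\rho$ and $\mu$ are bijective, and $\sigma=\mu^{-1}(3\id-2\rho)$ fixes $e$, commutes with $\rho$, and satisfies
\[
\sigma^2=\id,\qquad \mu(h)=\sigma(h),\qquad \mu(s)=-3\sigma(s),\qquad L(e,\sigma(x))=T_{\bar x}.
\]
\end{romanenumerate}
\end{lemma}
\begin{proof}
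Item (i) and the first equation in (ii) are the case $x=y=e$ of \eqref{eq:KTS1} and \eqref{eq:KTS2}. Note that $K(x,e)e=\rho(x)-x=x-\bar x$. So the equation in (ii), applied to $e$, says that $w=K(x,y)e$ equals $\frac12(w-\bar w)$, whence $w\in S$. In particular $x-\bar x\in S$, so $\bar{\bar x}=x$, $U=H\oplus S$, and $\rho$ is bijective.

By (i), $L(\rho(x),e)=L(e,\mu(x))$ and $L(\mu(x),e)=L(e,\rho(x))$. Applying these to $e$ gives $\rho^2=\mu^2$ and $\rho\mu=\mu\rho$, so $\mu$ is bijective too. Since $3\id-2\rho$ acts as $1$ on $H$ and as $-3$ on $S$, we have $\sigma(x)=\rho\mu^{-1}(\bar x)$, and (iii) follows.
\end{proof}

Define a bilinear multiplication $x\cdot y=\lambda_x(y)$ on $U$ by
\begin{equation}\label{eq:product}
\lambda_h=T_h,\qquad \lambda_s=\tfrac12K(s,e)\sigma.
\end{equation}
It has $e$ as its unity. Lemma \ref{le:basic}(ii) now reads
\begin{equation}\label{eq:Klambda}
K(x,y)\sigma=\lambda_{K(x,y)e}.
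\end{equation}
In particular $K(x,e)\sigma=\lambda_{x-\bar x}$, which by Lemma \ref{le:basic}(iii) means that
\begin{equation}\label{eq:ate}
x\sigma(y)e=(x-\bar x)\cdot y+T_{\bar y}(x).
\end{equation}

\begin{proposition}\label{pr:key}
The map $x\mapsto\bar x$ is an involution of the algebra $(U,\cdot)$, and
\begin{equation}\label{eq:key}
T_x(y)=x\cdot y+y\cdot(x-\bar x),\qquad L(x,\sigma(x))=T_{x\cdot\bar x},
\end{equation}
for any $x,y\in U$.
\end{proposition}
\begin{proof}
We use one consequence of each axiom. The first is a special case of \eqref{eq:KTS1}:
\begin{equation}\label{eq:A}
L(y,\mu(x))=T_{T_x(y)}-[T_x,T_y].
\end{equation}
Next, for $\kappa=K(u,v)$, \eqref{eq:KTS2} says that $\kappa(xyz)=\kappa(x)zy-yz\kappa(x)-yx\kappa(z)$. The sum of the last two terms is symmetric in $x,z$, so
\begin{equation}\label{eq:KK}
\kappa K(x,z)=L(\kappa(x),z)-L(\kappa(z),x).
\end{equation}
Take $\kappa=\frac12K(s,e)=\lambda_s\sigma$, $x=\sigma(y)$ and $z=e$ to get
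\begin{equation}\label{eq:B}
L(s,\sigma(y))=T_{s\cdot y}-\lambda_s\sigma K(\sigma(y),e).
\end{equation}
Applied to $e$, this is $2s\cdot y+T_{\bar y}(s)=\rho(s\cdot y)-s\cdot(y-\bar y)$ by \eqref{eq:ate}, that is,
\begin{equation}\label{eq:C}
T_{\bar y}(s)=-\overline{s\cdot y}-s\cdot(y-\bar y).
\end{equation}

\smallskip
\noindent\emph{Two elements of $H$.} By \eqref{eq:A}, $L(h,\sigma(h))=T_{h\cdot h}$. Applying this to $e$ and using \eqref{eq:ate}, we get $h\cdot h=\rho(h\cdot h)$, so $h\cdot h\in H$. Thus $h\cdot h'+h'\cdot h\in H$, while $h\cdot h'-h'\cdot h=K(h,h')e\in S$. Hence $\overline{h\cdot h'}=h'\cdot h$.

\smallskip
\noindent\emph{Two elements of $S$.} By \eqref{eq:A}, $-3L(s,\sigma(s))=T_u$, with $u=T_s(s)$. Applying this to $e$ we get $-3(2s\cdot s-u)=2u-\bar u$, so $6s\cdot s=u+\bar u\in H$. Now \eqref{eq:C} gives $T_t(s)=2s\cdot t+\overline{s\cdot t}$, so $u=3s\cdot s$ and $L(s,\sigma(s))=-T_{s\cdot s}$. Also, $w=s\cdot t-t\cdot s$ satisfies $2w+\bar w=K(t,s)e\in S$, so $w\in S$, while $s\cdot t+t\cdot s\in H$. Hence $\overline{s\cdot t}=t\cdot s$ and $T_t(s)=t\cdot s+2s\cdot t$.

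\smallskip
\noindent\emph{One element of each.} By \eqref{eq:C}, $\overline{s\cdot h}=-h\cdot s$, so $h\cdot s-s\cdot h\in H$. As $K(\sigma(h),e)=0$ by \eqref{eq:Klambda}, equation \eqref{eq:B} gives $L(s,\sigma(h))=T_{s\cdot h}$, and then \eqref{eq:A} gives $[T_h,T_s]=T_{h\cdot s-s\cdot h}$. Applied to $e$, this is $3h\cdot s-T_s(h)=h\cdot s-s\cdot h$, so $T_s(h)=s\cdot h+2h\cdot s$. Finally, by \eqref{eq:A} again,
\[
-3L(h,\sigma(s))=T_{T_s(h)}+[T_h,T_s]=3T_{h\cdot s}.
\]

The three cases show that $x\mapsto \bar x$ is an involution and, since $T_h=\lambda_h$, they prove the first equation in \eqref{eq:key}. For $x=h+s$ they give
\[
L(x,\sigma(x))=T_{h\cdot h+s\cdot h-h\cdot s-s\cdot s}=T_{x\cdot\bar x}.\qedhere
\]
\end{proof}

The structure theorem is now within reach.

\begin{theorem}[{\cite[Theorem 2.9]{EKO}}]\label{th:main}
Let $e$ be a left unit of a Kantor triple system $(U,xyz)$, and let $\sigma=\mu^{-1}(3\id-2\rho)$. The formulas
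\begin{equation}\label{eq:binary}
\bar x=2x-xee,\qquad x\cdot y=\bar xey-\bar x\sigma(\bar y)e+yex
\end{equation}
make $U$ a structurable algebra with unity $e$, of which $\sigma$ is an involutive automorphism, and
\begin{equation}\label{eq:ternary}
xyz=V_{x,\sigma(y)}(z)=(x\cdot\sigma(\bar y))\cdot z+(z\cdot\sigma(\bar y))\cdot x-(z\cdot\bar x)\cdot\sigma(y).
\end{equation}

Conversely, for any involutive automorphism $\sigma$ of a structurable algebra $(A,\cdot,\bar{\ })$, formula \eqref{eq:ternary} defines a Kantor triple system on $A$ with left unit $e=1$. In this system $\sigma=\mu^{-1}(3\id-2\rho)$, and \eqref{eq:binary} holds.
\end{theorem}
\begin{proof}
Give $U$ the multiplication \eqref{eq:product}. By Proposition \ref{pr:key}, $U$ is a unital algebra with involution, and
\[
L(x,\sigma(x))=\lambda_{x\cdot\bar x},\qquad K(x,z)e=T_x(z)-T_z(x)=x\cdot\bar z-z\cdot\bar x.
\]
In view of \eqref{eq:Klambda}, these say that $\{xyz\}=x\sigma(y)z$ satisfies \eqref{eq:two}. So $x\sigma(y)z=V_{x,y}(z)$ by Lemma \ref{le:V}. This is \eqref{eq:ternary}, and \eqref{eq:fromV} shows that our multiplication is the one in \eqref{eq:binary}.

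By \eqref{eq:ternary} and Lemma \ref{le:basic}(i),
\[
T_{q(x,y)}=L\bigl(e,q(\sigma(y),\sigma(x))\bigr).
\]
The right side is $T_{\sigma(q(\sigma(x),\sigma(y)))}$, by Lemmas \ref{le:basic}(iii) and \ref{le:V}(ii). The map $x\mapsto T_x$ is injective, because $T_x(e)=\rho(x)$, so $\sigma(q(x,y))=q(\sigma(x),\sigma(y))$. But \eqref{eq:fromq} expresses $\rho(\bar y\cdot x)$ in terms of $q$ and the involution, and $\sigma$ commutes with the involution and with the bijection $\rho$. Hence $\sigma$ is an automorphism of $(U,\cdot,\bar{\ })$, and therefore of $(U,xyz)$. By Lemma \ref{le:twist}, $V_{x,y}(z)$ is a Kantor triple product, so it satisfies \eqref{eq:KTS1}.

It remains to check \eqref{eq:skewalt}, that is, $\lambda_{s\cdot y+y\cdot s}=\lambda_s\lambda_y+\lambda_y\lambda_s$. For $y=h$, this is \eqref{eq:KTS2} for the product $V_{x,y}(z)$, with $(u,v,x,y)=(s,e,h,e)$. Also, as $\sigma K(\sigma(s),e)=2\sigma\lambda_{\sigma(s)}\sigma=2\lambda_s$, equation \eqref{eq:B} with $y=s$ reads $-\lambda_{s\cdot s}=\lambda_{s\cdot s}-2\lambda_s^2$. So $\lambda_{s\cdot s}=\lambda_s^2$, and linearization settles the case $y\in S$.

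For the converse, Lemmas \ref{le:converse} and \ref{le:twist} show that \eqref{eq:ternary} is a Kantor triple product, and $L(1,1)=V_{1,1}=\id$. Moreover, $\rho(x)=q(x,1)=2x-\bar x$ and $\mu\sigma(x)=q(1,x)=2\bar x-x=3x-2\rho(x)$. Together with \eqref{eq:fromV}, this gives the remaining assertions.
\end{proof}

\begin{remark}
The condition $2xee+exe=3x$ means precisely that $\sigma=\id$, so Faulkner's theorem is a special case of Theorem \ref{th:main}. The proofs above divide only by $2$ and $3$, and they apply without change to modules over any commutative ring in which $6$ is invertible. \qed
\end{remark}


\end{document}
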